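# A short proof of the chromatic number formula for the stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaev and Kang determined the asymptotic chromatic number of the stochastic block model, allowing the number of blocks to grow and the edge probabilities to tend to 0 or 1. We give a short, self-contained proof. Instead of extracting independent sets one at a time, we apply the second moment method to an entire colouring. Convexity reduces the second moment to that of a forest, where it is bounded by a simple product. The same proof extends the range of densities from $n^{-1/4+\varepsilon}$ down to $n^{-1+\varepsilon}$.

## 1. Introduction

Let $V$ be a set of $n$ vertices, partitioned into blocks $B_1,\dots,B_k$ of sizes $\mathbf n=(n_1,\dots,n_k)$. In the *stochastic block model* $G$, distinct vertices $u\in B_i$ and $v\in B_j$ are adjacent with probability $p_{ij}=p_{ji}\in[0,1)$, independently of all other pairs. Put
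$$
q_{ij}=\log\frac1{1-p_{ij}},\qquad Q=(q_{ij}),\qquad \bar q=\max_{i,j}q_{ij},\qquad q^*=\max_i q_{ii},\qquad \hat q=\frac1n\sum_i n_iq_{ii}.
$$
For $x\in[0,\infty)^k$ define
$$
w(x)=\max_{0\le y\le x}\frac{y^{\mathsf T}Qy}{\|y\|},\qquad\text{and let}\qquad w_*=\inf\Big\{\sum_j w(x^j):\ \sum_j x^j=\mathbf n\Big\}.
$$
Here vectors are compared coordinatewise, $\|\cdot\|$ is the 1-norm, and $0/0=0$. The infimum is over finite families of nonnegative vectors. Note that $w(\lambda x)=\lambda w(x)$ for $\lambda>0$.

All parameters may depend on $n$, and *whp* means with probability tending to 1 as $n\to\infty$.

**Theorem A** (Isaev and Kang [8, Theorem 2.1]). *Fix $\sigma_0<1/4$ and let $\sigma=\sigma(n)\in[0,\sigma_0]$. Suppose that*
$$
k=n^{o(1)},\qquad q^*=n^{-\sigma+o(1)},\qquad \hat q=n^{-\sigma+o(1)}, \tag{1}
$$
$$
(1+1/q^*)\,\bar q=o(\log n), \tag{2}
$$
$$
k\hat q q^* n/\log n=o(w_*). \tag{3}
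$$
*Then whp*
$$
\chi(G)=(1+o(1))\,\frac{w_*}{2(1-\sigma)\log n}.
$$

### Previous work

For one block and $p$ bounded away from 1, the formula is due to Bollobás [2] in the dense case and to Łuczak [9] in the sparse case. Martinsson, Panagiotou, Su and Trujić [11] treated fixed $k$, fixed block proportions and fixed $p_{ij}\in(0,1)$.

The only proof of Theorem A that I know of is the original one [8, Sections 4–7]. Like [11], it follows Bollobás's strategy. Janson's inequality and a union bound over vertex subsets give large independent sets everywhere, which is the source of the restriction $\sigma_0<1/4$. These sets are removed one by one, while an induction controls the drift of the block proportions. Small blocks, small summands $x^j$ and leftover vertices require a separate colouring theorem. The argument also uses a seven-part theorem on $w$ and $w_*$.

### What is new

We replace this machinery by two short lemmas, one of them deterministic. They give the following statement.

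**Theorem 1.** *Let $d=n\bar q$. Suppose that*
$$
d\to\infty,\qquad k=d^{o(1)},\qquad \bar q=o(\log d),\qquad w_*\ge d^{1-o(1)}, \tag{4}
$$
*and that*
$$
kq^*=o(\log d). \tag{5}
$$
*Then whp $\chi(G)=(1+o(1))\,w_*/(2\log d)$.*

Theorem 1 implies Theorem A for every fixed $\sigma_0<1$, an extension anticipated in [8] but not proved there. The case $k=1$ contains the theorems of Bollobás and Łuczak, and we use neither. The appendix, which is not needed for Theorem A, shows that (5), and hence (3), can be dropped.

**Deduction of Theorem A, for any fixed $\sigma_0<1$.** We have $w(x)\ge x_iq_{ii}$, with equality if $x$ is supported on coordinate $i$. Therefore
$$
\hat qn/k\le\max_i n_iq_{ii}\le w_*\le \hat qn. \tag{6}
$$
By (2), $\bar q=o(\log n)$ and $q^*\le\bar q\le q^*\log n$ for large $n$. So (1) gives $d=n^{1-\sigma+o(1)}$, and hence $\log d=(1+o(1))(1-\sigma)\log n$. Now (4) follows from (1) and the lower bound in (6). Condition (5) follows from (3) and the upper bound in (6). ∎

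### Tools and credit

Apart from elementary inequalities, we quote only two textbook results.

* **Carathéodory's theorem.** A convex combination of points of $\mathbb R^k$ is a convex combination of at most $k+1$ of them.
* **The bounded differences inequality** [12]. Let $Z$ be a function of $n$ independent random variables, each of which affects $Z$ by at most 1. Then $\Pr(Z\le \mathbb EZ-t)\le e^{-2t^2/n}$ for $t\ge0$.

The new ingredient is Lemma 3. Its convexity step uses the argument behind Edmonds' description of the forest polytope [3], which we reproduce in full. Second moments of whole colourings were used, with much finer analysis, in [1, 7]. Related overlap estimates for copies of a fixed graph appear in [4, 13].

The other steps are adapted from earlier work. The lower bound is essentially that of [8], and Carathéodory's theorem is used as in [11]. Boosting a weak second moment bound by concentration is Frieze's idea [5]. The treatment of leftover vertices goes back to [10, 14].

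## 2. Partitions into sparse sets

Give each pair $h=\{u,v\}$ with $u\in B_i$ and $v\in B_j$ the weight $q_h=q_{ij}$. For a set $E$ of pairs, let $q(E)$ be its total weight. Thus
$$
\Pr(\text{no pair of }E\text{ is an edge of }G)=e^{-q(E)}.
$$
For $J\subseteq V$, let $q[J]$ be the total weight of the pairs inside $J$, and let $b(J)=(|J\cap B_i|)_{i\le k}$. We assume $q^*>0$, as we may by (4) and (6).

Call $C\subseteq V$ **$\rho$-sparse** if $q[J]\le\rho|J|$ for every $J\subseteq C$. Let $\tau(\rho)$ be the least number of $\rho$-sparse sets that partition $V$. We will show that $\chi(G)$ is close to $\tau(\log d)$. First we estimate $\tau$.

**Lemma 2.** *For every $\rho>0$,*
$$
\frac{w_*}{2\rho+q^*}\ \le\ \tau(\rho)\ \le\ \frac{w_*}{2\rho}\Big(1+\frac{kq^*}{2\rho}\Big)+2k+1 .
$$

*Proof.* For the lower bound, let $C$ be $\rho$-sparse and let $0\le y\le b(C)$. Form $J\subseteq C$ by keeping each vertex of $C\cap B_i$ independently with probability $y_i/|C\cap B_i|$. Then $\mathbb E|J|=\|y\|$. Expanding $y^{\mathsf T}Qy$ over ordered pairs of vertices of $C$ and separating the diagonal terms gives
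$$
y^{\mathsf T}Qy\le 2\,\mathbb E\,q[J]+q^*\|y\|\le(2\rho+q^*)\|y\|.
$$
So $w(b(C))\le2\rho+q^*$. Summing over the classes of an optimal partition gives $w_*\le(2\rho+q^*)\tau(\rho)$.

For the upper bound, fix a real $t>w_*/(2\rho)$. Write $\mathbf n=\sum_jx^j$ with $\sum_jw(x^j)<2\rho t$. Choose reals $t_j>w(x^j)/(2\rho)$ with sum $t$, and put $y^j=x^j/t_j$. Then
$$
\mathbf n=\sum_jt_jy^j,\qquad \sum_jt_j=t,\qquad w(y^j)\le2\rho. \tag{7}
$$
By Carathéodory's theorem applied to $\mathbf n/t$, we may assume that (7) has at most $k+1$ terms.

For each $j$, remove $\lceil t_j\rceil$ disjoint sets from $V$, each taking $\lfloor y^j_i\rfloor$ vertices from every block $B_i$ (fewer if the block runs out). This gives at most $t+k+1$ sets. They are $\rho$-sparse, because any subset $J$ of such a set has $b(J)\le y^j$, and so
$$
2q[J]\le b(J)^{\mathsf T}Q\,b(J)\le2\rho|J|.
$$
At most $\sum_jt_j(y^j_i-\lfloor y^j_i\rfloor)\le t$ vertices remain in each block. Any set of at most $\lceil2\rho/q^*\rceil$ vertices of one block is $\rho$-sparse. Hence at most $k\big(tq^*/(2\rho)+1\big)$ further sets complete the partition. Now let $t$ decrease to $w_*/(2\rho)$. ∎

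## 3. The second moment

**Lemma 3.** *Suppose that $V$ is partitioned into $T$ classes, each $\rho$-sparse and of size at most $s$. Put $\ell=\rho+\bar q/2$. Then*
$$
\Pr(\chi(G)\le T)\ge\exp\big(-kse^{\ell+2}\big).
$$

*Proof.* Let $H$ be the set of pairs that lie inside a class. Every nonempty subset $J$ of a class satisfies
$$
q[J]=\frac{|J|-1}{|J|}\,q[J]+\frac{q[J]}{|J|}\le\rho(|J|-1)+\frac{\bar q}{2}(|J|-1)=\ell(|J|-1). \tag{8}
$$

**Step 1: count permuted copies of the partition.** Let $\Gamma$ be the group of permutations of $V$ that map each block to itself. These permutations preserve weights. Let $X$ be the number of $\alpha\in\Gamma$ such that $\alpha H$ contains no edge of $G$. If $X>0$, then $\chi(G)\le T$. We have
$$
\mathbb EX=|\Gamma|e^{-q(H)},\qquad \mathbb EX^2=\sum_{\alpha,\beta\in\Gamma}e^{-2q(H)+q(\alpha H\cap\beta H)}.
$$
Let $\pi$ be a uniformly random element of $\Gamma$, and for $x\in\mathbb R^H$ define
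$$
f(x)=\mathbb E\exp\Big(\sum_{h\in H}x_h\,\mathbf 1[\pi h\in H]\Big).
$$
Regard $q=(q_h)_{h\in H}$ as a vector in $\mathbb R^H$. Substituting $\pi=\beta^{-1}\alpha$ gives $\mathbb EX^2/(\mathbb EX)^2=f(q)$. By Cauchy–Schwarz, $\Pr(X>0)\ge1/f(q)$. It remains to bound $f(q)$.

**Step 2: reduce to a forest.** We claim that $f(q)\le f(\ell\mathbf 1_F)$ for some forest $F\subseteq H$.

The function $f$ is convex, and its gradient $c=\nabla f(q)$ is nonnegative. Build $F$ by scanning the pairs of $H$ in nonincreasing order of $c_h$, keeping each pair that closes no cycle.

For $\theta\ge0$, let $E_\theta=\{h\in H:c_h>\theta\}$. By construction, $F\cap E_\theta$ consists of a spanning tree of each component $J$ of the graph $(V,E_\theta)$. Each component lies inside a class, so (8) gives
$$
q(E_\theta)\le\sum_Jq[J]\le\ell\sum_J(|J|-1)=\ell\,|F\cap E_\theta|.
$$
Integrating over $\theta\in[0,\infty)$ yields $c\cdot q\le c\cdot\ell\mathbf 1_F$. By convexity,
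$$
f(\ell\mathbf 1_F)\ge f(q)+c\cdot(\ell\mathbf 1_F-q)\ge f(q).
$$

**Step 3: bound $f$ on the forest.** Root every tree of $F$, so that each edge joins a child to its parent. Write $B(v)$ for the block containing $v$. Given $A\subseteq F$, let $U$ be the set of endpoints of its edges, and let $K\subseteq U$ be the set of their child endpoints. Then $K$ determines $A$, and $|K|=|A|$ and $|U|\le2|K|$.

We count the block-preserving injections $U\to V$ that map $A$ into $H$, placing parents before children. A vertex of $K$ has at most $s$ possible images, since it must land in the same class as the image of its parent. Any other vertex $v\in U$ has at most $|B(v)|$ possible images.

Each such injection equals $\pi|_U$ with probability at most $\prod_{v\in U}(e/|B(v)|)$. Indeed, for a block of size $N$ containing $u$ vertices of $U$,
$$
N(N-1)\cdots(N-u+1)\ge(N!)^{u/N}\ge(N/e)^u.
$$
Consequently,
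$$
\Pr(\pi A\subseteq H)\le e^{|U|}\prod_{v\in K}\frac{s}{|B(v)|}\le\prod_{v\in K}\frac{e^2s}{|B(v)|}.
$$
Finally, since $\sum_{v\in V}1/|B(v)|\le k$,
$$
\begin{aligned}
f(\ell\mathbf 1_F)&\le\mathbb E\prod_{h\in F}\big(1+e^{\ell}\,\mathbf 1[\pi h\in H]\big)=\sum_{A\subseteq F}e^{\ell|A|}\Pr(\pi A\subseteq H)\\
&\le\prod_{v\in V}\Big(1+\frac{se^{\ell+2}}{|B(v)|}\Big)\le\exp\big(kse^{\ell+2}\big).\qquad\blacksquare
\end{aligned}
$$

## 4. Proof of Theorem 1

Write $L=\log d$.

**Lower bound.** Call $J\subseteq V$ *heavy* if $q[J]>L|J|$. A heavy set of size $j$ has $j>2L/\bar q$, and it is independent with probability less than $d^{-j}$. So the expected number of heavy independent sets is at most
$$
\sum_{j>2L/\bar q}\Big(\frac{en}{jd}\Big)^j\le\sum_{j\ge1}\Big(\frac e{2L}\Big)^j=o(1).
$$
Hence whp every independent set is $L$-sparse. In that case Lemma 2 gives
$$
\chi(G)\ge\tau(L)\ge\frac{w_*}{2L+q^*}=(1-o(1))\frac{w_*}{2L}.
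$$

**Upper bound.** Fix $\varepsilon\in(0,1/4)$ and put
$$
\rho=(1-4\varepsilon)L,\qquad s=\lceil nd^{\varepsilon-1}\rceil,\qquad m=nd^{-\varepsilon}.
$$
Note that $nd^{\varepsilon-1}=d^\varepsilon/\bar q\to\infty$. Take a partition into $\tau(\rho)$ sets that are $\rho$-sparse, and cut each set into as few pieces of size at most $s$ as possible. The pieces are $\rho$-sparse, and their number is
$$
T\le\tau(\rho)+n/s\le\tau(\rho)+d^{1-\varepsilon}.
$$

*All but $m$ vertices can be coloured with $T$ colours.* Let $Z$ be the least number of vertices whose deletion makes $G$ colourable with $T$ colours. Order the vertices, and regard the edges from each vertex to the earlier ones as one random variable. Each of these $n$ independent variables affects $Z$ by at most 1. Since $ke^{\bar q/2}=d^{o(1)}$, Lemma 3 and the bounded differences inequality give
$$
\exp\big(-nd^{-3\varepsilon+o(1)}\big)\le\Pr(Z=0)\le\exp\big(-2(\mathbb EZ)^2/n\big).
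$$
Thus $\mathbb EZ\le nd^{-3\varepsilon/2+o(1)}=o(m)$. By Markov's inequality, $Z\le m$ whp.

*Any $m$ vertices need few colours.* Let $r=\lceil e\bar qm\rceil=\lceil ed^{1-\varepsilon}\rceil$. Every edge probability is at most $\bar q$. So the probability that some set of $u$ vertices, with $1\le u\le m$, spans at least $ru$ edges is at most
$$
\sum_{1\le u\le m}\binom nu\frac{(\bar qu^2/2)^{ru}}{(ru)!}
\le\sum_{1\le u\le m}\Big[\frac{en}u\Big(\frac u{2m}\Big)^r\Big]^u
\le\sum_{u\ge1}\big(ed^{\varepsilon}2^{-r}\big)^u=o(1).
$$
Hence whp every nonempty subgraph on at most $m$ vertices has a vertex of degree less than $2r$. By induction, every such subgraph is $2r$-colourable.

Combining the two statements, whp
$$
\chi(G)\le T+2r\le\tau(\rho)+O(d^{1-\varepsilon}).
$$
By Lemma 2 and (5),
$$
\tau(\rho)\le(1+o(1))\frac{w_*}{2\rho}+O(k). \tag{9}
$$
By (4), both $k$ and $d^{1-\varepsilon}$ are $o(w_*/L)$. Therefore whp
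$$
\chi(G)\le\frac{1+o(1)}{1-4\varepsilon}\cdot\frac{w_*}{2L}.
$$
Since $\varepsilon$ can be arbitrarily small, this proves Theorem 1, and with it Theorem A. ∎

## Appendix: conditions (3) and (5) are unnecessary

Condition (5) was used only in (9), and (3) was used only to obtain (5). We now prove (9) assuming only $\bar q=o(\rho)$. It follows that Theorem 1 holds under (4) alone, and that Theorem A holds under (1) and (2) alone, for any fixed $\sigma_0<1$. The method is to round the vectors in (7) at random instead of rounding them down.

Fix $\delta\in(0,1)$ and put $\rho_0=\rho/(1+2\delta)$. For large $n$ we have $\bar q\le\delta^3\rho_0$.

**Claim.** *If $w(y)\le2\rho_0$, then there is an integrable random vector $z$ of nonnegative integers such that $w(z)\le2\rho$ always and $\mathbb Ez\ge(1-\delta)y$.*

*Proof.* Discard the coordinates with $y_i=0$. We first orient the weights fractionally, in the spirit of Hakimi [6]. Among all $a_{ij}\ge0$ with $a_{ij}+a_{ji}=q_{ij}$, choose those that minimise $\sum_iy_iD_i^2$, where $D_i=\sum_ja_{ij}y_j$.

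Let $I$ be the set of indices at which $D_i$ attains its maximum $D$. Then $a_{ij}=0$ for $i\in I$ and $j\notin I$. Otherwise, moving a small amount $\eta$ from $a_{ij}$ to $a_{ji}$ would change the objective by $2\eta y_iy_j(D_j-D_i)+O(\eta^2)<0$. Writing $y_I$ for $y$ with the coordinates outside $I$ set to zero, we get
$$
D\|y_I\|=\sum_{i,j\in I}a_{ij}y_iy_j=\tfrac12y_I^{\mathsf T}Qy_I\le\rho_0\|y_I\|.
$$
So $D_i\le\rho_0$ for every $i$.

Let $Y_i$ be independent Poisson variables with means $y_i$, and let $S_i=\sum_ja_{ij}Y_j$. Put $z_i=Y_i$ if $S_i\le\rho$, and $z_i=0$ otherwise. For $0\le x\le z$,
$$
x^{\mathsf T}Qx=2\sum_ix_i\sum_ja_{ij}x_j\le2\rho\|x\|,
$$
so $w(z)\le2\rho$.

Each $S_i$ has mean at most $\rho_0$ and variance at most $\bar q\rho_0\le\delta^3\rho_0^2$. The Poisson identity $\mathbb E[Y_ig(Y_i)]=y_i\,\mathbb Eg(Y_i+1)$ and Chebyshev's inequality give
$$
\mathbb Ez_i=y_i\Pr(S_i+a_{ii}\le\rho)\ge y_i\Pr\big(S_i\le(1+\delta)\rho_0\big)\ge(1-\delta)y_i.\qquad\blacksquare
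$$

Now take (7) with $\rho_0$ in place of $\rho$, for any $t>w_*/(2\rho_0)$, and apply the claim to each $y^j$. The mean of an integrable random vector in $\mathbb R^k$ lies in the convex hull of its values. Hence
$$
(1-\delta)\,\mathbf n/t\le\sum_j\lambda_jz^j
$$
for some convex combination of nonnegative integer vectors $z^j$ with $w(z^j)\le2\rho$. By Carathéodory's theorem, $k+1$ terms suffice.

So $V$ can be partitioned using, for each $j$, at most $\lceil\lambda_jt/(1-\delta)\rceil$ sets $C$ with $b(C)\le z^j$. These sets are $\rho$-sparse, as in Lemma 2. Letting $t$ decrease to $w_*/(2\rho_0)$ gives
$$
\tau(\rho)\le\frac{1+2\delta}{1-\delta}\cdot\frac{w_*}{2\rho}+k+1.
$$
Since $\delta$ can be arbitrarily small, (9) follows.
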